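\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Tc}{\mathcal T}
\newcommand{\vol}{\operatorname{vol}}

\title{Sharp upper bounds for the periodic maximal Schr\"odinger operator\\ on generalized progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the conjectured $L^4$ bound $R^{1/4+\epsilon}$ for the Schr\"odinger maximal function on the circle for every datum given by a quadratic phase on a generalized arithmetic progression of bounded rank. We deduce a sharp $L^8$ bound for arbitrary coefficients on sets of bounded doubling. In particular, no projection of the higher-dimensional counterexamples of Fenves--Tan \cite{FT} can interfere constructively beyond the Dahlberg--Kenig exponent $1/4$. We also construct extremal progressions of rank two, and obtain the conjectured bound $2-4s$ on the dimension of divergence sets for our class of data. The proof rests on a uniform position lemma for lattices. The conjecture for arbitrary data remains open.
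\end{abstract}

\section{Introduction}

A \emph{progression of rank $r$} is a set $\Sigma=\xi(B)\subseteq\Z$, where
\[
 B=\prod_{i=1}^r\{0,\dots,J_i-1\},\qquad \xi(j)=\gamma+u\cdot j,\qquad J_i\ge2,\quad \gamma\in\Z,\quad u\in\Z^r,
\]
and $\xi$ is injective on $B$. Our main result is the following.

\begin{thm}\label{thm:main}
Let $\Sigma=\xi(B)\subseteq[-R,R]$ be a progression of rank $r$, and let $\varphi$ be a real polynomial of degree at most two in $r$ variables. Then for every $\epsilon>0$,
\[
 \biggl\|\sup_{0\le t\le1}\Bigl|\sum_{j\in B}e\bigl(\varphi(j)+x\xi(j)+t\xi(j)^2\bigr)\Bigr|\biggr\|_{L^4_x(\T)}
 \lesssim_{r,\epsilon}R^{\frac14+\epsilon}|\Sigma|^{\frac12}.
\]
The constant is independent of $\gamma$, $u$, the lengths $J_i$, and $\varphi$.
\end{thm}

Demeter \cite{Dem1} conjectured that the bound $R^{1/4+\epsilon}\|b\|_{\ell^2}$ holds for all coefficients $b$ supported in $[-R,R]$. This would settle Carleson's problem on the circle up to the endpoint. We do not prove that conjecture. For arbitrary coefficients, Theorem \ref{thm:main} gives the following estimate.

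\begin{thm}\label{thm:coefficients}
Let $\Sigma\subseteq[-R,R]$ be a set of integers with $|\Sigma+\Sigma|\le A|\Sigma|$. For every $b\in\ell^2(\Sigma)$ and $\epsilon>0$,
\[
 \biggl\|\sup_{0\le t\le1}\Bigl|\sum_{\xi\in\Sigma}b_\xi e(x\xi+t\xi^2)\Bigr|\biggr\|_{L^8_x(\T)}
 \lesssim_{A,\epsilon}R^{\frac18+\epsilon}|\Sigma|^{\frac14}\|b\|_{\ell^2}.
\]
\end{thm}

Both theorems are sharp, apart from $R^\epsilon$, for every cardinality $R^{1/2}\le|\Sigma|\le R/2$. To see this, take an interval beginning at $\gamma\asymp R$, with all coefficients equal to one. The sum has size $\asymp|\Sigma|$ when $x=-2\gamma t$ and $0\le t\le c|\Sigma|^{-2}$, and these $x$ form a set of measure $\gtrsim R|\Sigma|^{-2}$.

Theorem \ref{thm:coefficients} determines the largest possible size of an additively structured set of frequencies that interferes constructively on a set of positive measure.

\begin{cor}\label{cor:size}
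Let $\Sigma$ be as in Theorem \ref{thm:coefficients}, let $|b_\xi|\le1$, and let $c>0$. Suppose that
\[
 \sup_{0\le t\le1}\Bigl|\sum_{\xi\in\Sigma}b_\xi e(x\xi+t\xi^2)\Bigr|\ge c|\Sigma|
\]
for a set of $x$ of measure at least $c$. Then $|\Sigma|\lesssim_{A,c,\epsilon}R^{1/2+\epsilon}$.
\end{cor}

The frequency sets of Fenves--Tan \cite{FT} are pieces of lattice cosets in $\Z^d$. In \cite[Section 4]{FT} they suggest projection as a source of counterexamples on the circle, and examine the frequencies on one horizontal line. The image of a lattice box under any integer affine map has bounded doubling. Corollary \ref{cor:size} therefore excludes this type of counterexample for all such maps and all fixed dimensions.

The threshold $R^{1/2}$ is attained by progressions that lie in no short interval and in no proper residue class.

\begin{prop}\label{prop:example}
Let $J\ge2$, and let $u_1,u_2\in[10^4J^3,10^5J^3]$ be any coprime integers. There is a translate $\Sigma$ of $\{u_1j_1+u_2j_2:0\le j_1,j_2<J\}$, contained in $[-R,R]$ with $R\asymp J^4$, such that for every $x\in\T$,
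\[
 \sup_{0\le t\le1}\Bigl|\sum_{\xi\in\Sigma}e(x\xi+t\xi^2)\Bigr|\ge\tfrac12|\Sigma|\asymp R^{\frac14}|\Sigma|^{\frac12}.
\]
\end{prop}

The idea behind Theorem \ref{thm:main} is as follows. The sum can be large at time $t$ only if its quadratic form has a large approximate radical $K(t)$. The radicals at different times all embed in one region of phase space of bounded measure, so it is enough to show that they are almost disjoint. Two radicals meet in the points whose frequencies lie in a progression $\{0,\pm q,\dots,\pm Iq\}$. If these points have full rank in $K(t)$, there are no more of them than expected. If they have smaller rank, they include disproportionately many short vectors. Since a nonzero integer has few divisors, the large intersections of the second kind cover only a small part of $K(t)$, which we discard.

There is also a fractal consequence. Call a scalar multiple of $\sum_{j\in B}e(\varphi(j)+x\xi(j))$ a \emph{quadratic datum of rank $r$}.

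\begin{thm}\label{thm:fractal}
Let $\frac14<s\le\frac12$, and let $f=\sum_{k\ge1}f_k\in H^s(\T)$, where each $f_k$ is a quadratic datum of rank at most $r$ with frequencies in $\{2^k\le|\xi|<2^{k+1}\}$. Outside a set of $x$ of Hausdorff dimension at most $2-4s$, the series $\sum_k e^{it\Delta}f_k(x)$ converges uniformly in $t$. In particular, its sum tends to $f(x)$ there as $t\to0$.
\end{thm}

The value $2-4s$ is the lower bound obtained by Eceizabarrena--Luc\`a \cite{EL}, who conjectured that it is optimal on $H^s(\T)$.

\textbf{A brief history of the problem}. On the line, the critical regularity for pointwise convergence is $1/4$, by Carleson \cite{Car} and Dahlberg--Kenig \cite{DK}. On $\R^d$ it is $\frac d{2(d+1)}$, by Bourgain \cite{Bou16}, Du--Guth--Li \cite{DGL} and Du--Zhang \cite{DZ}. On $\T^d$ with $d\ge2$ it is $\frac d{d+2}$. Sufficiency is in Compaan--Luc\`a--Staffilani \cite{CLS}, and necessity was found independently by Fenves--Tan \cite{FT} and Cen--Gao--Zhang \cite{CGZ}.

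On the circle, Moyua--Vega \cite{MV} placed the threshold between $1/4$ and $1/3$. For normalized data, Demeter proved the conjectured level set bound above height $R^{7/20}$ in \cite{Dem1}, and above $R^{9/28}$ in \cite{Dem2}. The latter paper also gives the $L^4$ bound $R^{5/16+\epsilon}$. In the setting of Corollary \ref{cor:size}, that bound yields $|\Sigma|\lesssim R^{5/8+\epsilon}$ without any doubling hypothesis, and so already rules out the set of size $R^{2/3}$ sought in \cite{FT}. On sets of bounded doubling, Theorem \ref{thm:coefficients} has a smaller exponent whenever $|\Sigma|<R^{3/4}$.

The closest predecessor of Theorem \ref{thm:main} is its special case $\Sigma=\{1,\dots,R\}$, due to Barron \cite{Bar}; see also Baker \cite{Bak}. The combination of the divisor bound with the large sieve used below goes back to Bourgain \cite{Bou89}, and also appears in \cite{Dem2}. Our count of radicals is modeled on Castelnuovo's argument with a general hyperplane section \cite[Chapter III]{ACGH}, and on its additive counterpart, the proof of Freiman's $3k-4$ theorem by Lev--Smeliansky \cite{LS}.

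\textbf{Notation}. We put $\T=\R/\Z$ and $e(z)=e^{2\pi iz}$, and $e^{it\Delta}$ denotes the Fourier multiplier $e(t\xi^2)$. The distance from a real number $z$ to $\Z$ is $\|z\|$. For vectors in $\R^r$ we set
\[
 |h|_B=\max_i\frac{|h_i|}{J_i},\qquad \|v\|_B^*=\max_iJ_i\|v_i\|.
\]
We write $X\lesssim Y$ for $X\le CY$, and $X\asymp Y$ if $X\lesssim Y\lesssim X$. Constants may depend on $r$ and $\epsilon$. A dyadic number is a power $2^n$ with $n\ge0$.

\section{Proof of Theorem \ref{thm:main}}

Fix $\epsilon>0$ and set $L=R^\epsilon$. We may assume that $R$ is an integer, large in terms of $r$ and $\epsilon$. It suffices to prove the theorem with a loss $L^{C}$, where $C$ depends only on $r$. The hypotheses give
\begin{equation}\label{eq:basic}
 |\gamma|\le R,\qquad J_i|u_i|\le4R,\qquad u\cdot h\ne0\quad\text{for }h\in\Z^r\text{ with }0<|h|_B<1.
\end{equation}

Fix a real $w\in C_c^\infty((-2,2)^r)$ equal to one on $[0,1]^r$, and put $W(j)=w(j_1/J_1,\dots,j_r/J_r)$. We have
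\[
 1_B(j)=W(j)\int_{\T^r}\widehat{1_B}(\theta)e(\theta\cdot j)\,d\theta,\qquad \|\widehat{1_B}\|_{L^1(\T^r)}\lesssim(\log R)^r.
\]
The term $\theta\cdot j$ can be absorbed into $\varphi$. By Minkowski's inequality it is therefore enough to estimate, uniformly in $\varphi$, the sum
\[
 S(x,t)=\sum_{j\in\Z^r}W(j)e(\Psi(j)),\qquad \Psi(j)=\varphi(j)+x\xi(j)+t\xi(j)^2.
\]
Write $\varphi(j)=\frac12j\cdot\Phi j+\beta\cdot j+\varphi(0)$ with $\Phi$ symmetric. Then
\begin{equation}\label{eq:phase}
 \Psi(j)=\tfrac12j\cdot\Phi_tj+\bigl(\beta+(x+2\gamma t)u\bigr)\cdot j+\Psi(0),\qquad \Phi_th=\Phi h+2t(u\cdot h)u.
\end{equation}

\subsection{Approximate radicals}

For $0<\rho\le1$ define
\[
 K_\rho(t)=\{h\in\Z^r:\ |h|_B\le\rho,\ \|\Phi_th\|_B^*\le\rho\}.
\]
This set controls both the height of the peaks of $S(\cdot,t)$ and their location. The first assertion is a form of Weyl's inequality.

\begin{lemma}\label{lem:height}
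For all $x$, $t$ and $0<\rho\le1$, we have $|S(x,t)|^2\lesssim\rho^{-2r}|\Sigma|\,|K_\rho(t)|$.
\end{lemma}

\begin{proof}
Expanding the square and applying Poisson summation in $j$ gives
\[
 |S(x,t)|^2\le\sum_{|h|_B\le4}\Bigl|\sum_jW(j+h)W(j)e(j\cdot\Phi_th)\Bigr|
 \lesssim|\Sigma|\sum_{|h|_B\le4}\bigl(1+\|\Phi_th\|_B^*\bigr)^{-r-1}.
\]
Let $\delta\in[-\frac12,\frac12)^r$ represent $\Phi_th$ modulo $\Z^r$, and send $h$ to the point $((h_i/J_i)_i,(J_i\delta_i)_i)$ of $[-4,4]^r\times\R^r$. Tile $\R^{2r}$ by cubes of side $\rho$. Two vectors sent to the same cube differ by an element of $K_\rho(t)$, so each cube receives at most $|K_\rho(t)|$ vectors. Summing over the cubes proves the lemma.
\end{proof}

\begin{lemma}\label{lem:location}
If $|S(x,t)|\ge1$ and $h\in K_{5/L}(t)$, then
\[
 \|2\beta\cdot h+2(x+2\gamma t)\,u\cdot h\|\le\tfrac1{100}.
\]
\end{lemma}

\begin{proof}
Write $\Phi_th=m+\delta$, with $m\in\Z^r$ and $|\delta_i|\le5/(LJ_i)$. Put
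\[
 \alpha=\tfrac12h\cdot m+\beta\cdot h+(x+2\gamma t)\,u\cdot h.
\]
For $n\in\Z$ we have $n^2\equiv n\pmod2$, so \eqref{eq:phase} gives
\[
 \Psi(j+nh)\equiv\Psi(j)+n\alpha+n\,j\cdot\delta+\tfrac12n^2h\cdot\delta\pmod1.
\]
Fix a nonzero, nonnegative $\eta\in C_c^\infty((-1,1))$. Replace $j$ by $j+nh$ in the definition of $S$, and average over $n$ with weight $\eta(n/L)$. We obtain
\[
 |S(x,t)|\lesssim\frac1L\sum_{|j|_B\le7}\Bigl|\sum_ng_j(n/L)e(n\alpha)\Bigr|,
\]
where
\[
 g_j(z)=\eta(z)\,W(j+zLh)\,e\bigl(zL\,j\cdot\delta+\tfrac12z^2L^2h\cdot\delta\bigr).
\]
The quantities $|Lh|_B$, $L|j\cdot\delta|$ and $L^2|h\cdot\delta|$ are all $O(1)$. Thus each derivative of $g_j$ is uniformly bounded, and Poisson summation gives $|S(x,t)|\lesssim|\Sigma|(1+L\|\alpha\|)^{-2/\epsilon}$. Since $|\Sigma|\le3R$ and $R$ is large, the assumption $|S(x,t)|\ge1$ forces $\|\alpha\|\le1/200$. Doubling $\alpha$ finishes the proof.
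\end{proof}

\subsection{Uniform position}

We use two classical facts, due to van der Corput and Blichfeldt; see \cite{GL}. Let $\Gamma$ be a lattice of rank $s$, and let $\Cc$ be a symmetric convex body in its real span. Then
\begin{equation}\label{eq:geometry}
 |\Gamma\cap\Cc|\gtrsim_s\frac{\vol\Cc}{\det\Gamma},\qquad\text{and}\qquad
 |\Gamma\cap\Cc|\lesssim_s\frac{\vol\Cc}{\det\Gamma}\quad\text{if }\Gamma\cap\Cc\text{ has rank }s.
\end{equation}
Here the rank of a set is the dimension of its linear span. Applying both bounds inside the span of $\Gamma\cap\Cc$, we see that
\begin{equation}\label{eq:shrink}
 |\Gamma\cap L^{-1}\Cc|\gtrsim_sL^{-s'}|\Gamma\cap\Cc|\qquad\text{if }\Gamma\cap\Cc\text{ has rank at most }s'.
\end{equation}

For $\rho<1/2$, the map $(h,m)\mapsto h$ identifies $K_\rho(t)$ with the set of integer points in
\[
 \Cc_\rho(t)=\bigl\{(h,m)\in\R^{2r}:\ |h_i|\le\rho J_i,\ |(\Phi_th-m)_i|\le\rho/J_i\ \text{ for all }i\bigr\}.
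\]
The spans of $\Z^{2r}\cap\Cc_{L^{-n}}(t)$, for $1\le n\le2r+2$, form a decreasing chain of subspaces of $\R^{2r}$. Two consecutive ones must agree. We may therefore choose
\[
 \rho(t)\in\{L^{-1},\dots,L^{-2r-1}\}
\]
so that the integer points of $\Cc_{\rho(t)}(t)$ and of $\Cc_{\rho(t)/L}(t)$ have the same span. Set $K(t)=K_{\rho(t)}(t)$. By Lemma \ref{lem:height},
\begin{equation}\label{eq:height}
 |S(x,t)|^2\lesssim L^{2r(2r+1)}|\Sigma|\,|K(t)|.
\end{equation}

By \eqref{eq:basic}, the integers $u\cdot h$ with $h\in K(t)$ are distinct and have absolute value at most $4rR/L$. If $K(t)\ne\{0\}$, let $d(t)$ be their greatest common divisor, and let $Y(t)$ be the least dyadic number bounding their absolute values. Then $d(t)\le Y(t)\le R$ and $|K(t)|\le R$.

The next lemma is the key step. After a small part of $K(t)$ has been removed, no progression through the origin contains much more than its expected share of the frequencies $u\cdot h$.

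\begin{lemma}\label{lem:uniform}
Suppose $|K(t)|\ge4$, and write $K=K(t)$, $d=d(t)$ and $Y=Y(t)$. There is a set $K^*(t)\subseteq K\setminus\{0\}$ with $|K^*(t)|\ge|K|/2$ such that, for all positive integers $q$ and $I$,
\begin{equation}\label{eq:uniform}
 \bigl|\{h\in K^*(t):\ u\cdot h\in dq\cdot\{-I,\dots,I\}\}\bigr|\lesssim L^{2r}+|K|\frac{dI}{Y}.
\end{equation}
\end{lemma}

\begin{proof}
Regard $K$ as a subset of $\Z^{2r}$. Let $\Gamma$ be the lattice it generates, let $s\le2r$ be its rank, and let $\Cc$ be the intersection of $\Cc_{\rho(t)}(t)$ with its span. Then $K=\Gamma\cap\Cc$. By the choice of $\rho(t)$, the set $\Gamma\cap L^{-1}\Cc$ also has rank $s$. Hence \eqref{eq:geometry} gives
\begin{equation}\label{eq:short}
 |K|\asymp\frac{\vol\Cc}{\det\Gamma},\qquad |\Gamma\cap L^{-1}\Cc|\lesssim L^{-s}|K|.
\end{equation}
The linear form $\pi(h,m)=u\cdot h/d$ maps $\Gamma$ onto $\Z$, and does not vanish on $K\setminus\{0\}$. Define
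\[
 \Gamma_q=\{v\in\Gamma:q\mid\pi(v)\},\qquad \Cc_{q,I}=\Cc\cap\{|\pi|\le qI\},\qquad K_{q,I}=\Gamma_q\cap\Cc_{q,I}.
\]
The estimate \eqref{eq:uniform} is trivial for $I\ge Y$. After rounding $I$ up, we need only consider dyadic $I\le Y$.

Suppose first that $K_{q,I}$ has rank $s$. Choose $v\in K$ with $\pi(v)>Y/(2d)$. Translate $\Cc_{q,I}$ by $\lambda v$, where $\lambda\in[0,1]$ runs over the multiples of $3qI/\pi(v)$. There are at least $\pi(v)/(3qI)$ such translates. They are disjoint and lie in $2\Cc$, so
\[
 \vol\Cc_{q,I}\lesssim\frac{qId}{Y}\vol\Cc.
\]
Since $\Gamma_q$ has index $q$ in $\Gamma$, \eqref{eq:geometry} and \eqref{eq:short} yield $|K_{q,I}|\lesssim|K|dI/Y$.

Call $(q,I)$ \emph{special} if $K_{q,I}$ has rank less than $s$ and $|K_{q,I}|\ge L^{2r}$. We have shown that $|K_{q,I}|$ is bounded by the right side of \eqref{eq:uniform} unless $(q,I)$ is special.

For a special pair, \eqref{eq:shrink} shows that $K_{q,I}$ has $\gtrsim L^{1-s}|K_{q,I}|$ points in $L^{-1}\Cc$. This number is $\gtrsim L$, so the same bound holds after the origin is omitted. On the other hand, a nonzero $v\in K$ belongs to $K_{q,I}$ only if $q$ divides the nonzero integer $\pi(v)$. By the divisor bound, $v$ belongs to $\lesssim L^{1/2}$ of the sets $K_{q,I}$ with $I\le Y$ dyadic. Using \eqref{eq:short}, we obtain
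\[
 \sum_{(q,I)\text{ special}}|K_{q,I}|\lesssim L^{s-1}\,L^{1/2}\,|\Gamma\cap L^{-1}\Cc|\lesssim L^{-1/2}|K|.
\]
For large $R$ this sum is at most $|K|/4$. Let $K^*(t)$ be what remains of $K$ after removing the origin and all the special sets.
\end{proof}

\subsection{Counting times}

For dyadic $k,Y\le R$ with $k\ge4$, and an integer $1\le d\le Y$, let
\[
 T(k,Y,d)=\{t\in[0,1]:\ k\le|K(t)|<2k,\ Y(t)=Y,\ d(t)=d\}.
\]
Choose a maximal subset $\Tc(k,Y,d)\subseteq T(k,Y,d)$ whose distinct elements satisfy
\begin{equation}\label{eq:separation}
 \|2d(t-t')\|>\frac d{LRY}.
\end{equation}
We first check that times which are close in this sense have their peaks in the same small set.

\begin{lemma}\label{lem:cell}
For each $t\in T(k,Y,d)$ there is a closed set $G_t\subseteq\T$ with $|G_t|\le4/k$ and the following property. If $\|2d(t'-t)\|\le d/(LRY)$ and $|S(x,t')|\ge1$, then $x\in G_t$.
\end{lemma}

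\begin{proof}
Take such $x$ and $t'$, and let $h\in K(t)$. Since $u\cdot h$ is a multiple of $d$ of size at most $Y$,
\[
 \|2(t'-t)\,u\cdot h\|\le\frac1{LR}.
\]
By \eqref{eq:basic} and \eqref{eq:phase}, it follows that $h\in K_{5/L}(t')$ and that $\|4\gamma(t'-t)\,u\cdot h\|\le2/L$. Lemma \ref{lem:location}, applied at time $t'$, now gives
\[
 \|2\beta\cdot h+2(x+2\gamma t)\,u\cdot h\|\le\tfrac1{50}\qquad\text{for all }h\in K(t).
\]
Let $G_t$ be the set of $x$ satisfying these inequalities. On $G_t$ the trigonometric polynomial
\[
 \sum_{h\in K(t)}e\bigl(2\beta\cdot h+2(x+2\gamma t)\,u\cdot h\bigr)
\]
has real part at least $|K(t)|/2$. Its frequencies are distinct, so Parseval's identity gives $|G_t|\le4/|K(t)|$.
\end{proof}

\begin{prop}\label{prop:times}
If $k\ge L^{r+1}R^{1/2}$, then for every dyadic $Y\le R$,
\[
 \sum_{d\le Y}|\Tc(k,Y,d)|\lesssim\frac{L^4R}{k}.
\]
\end{prop}

\begin{proof}
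Equip $\Z^r\times\T$ with the product of counting measure and Lebesgue measure, and set
\[
 \Lambda=\bigl\{(h,y):\ 0<|h|_B\le1/L,\ \|\Phi h+yu\|_B^*\le5/L\bigr\},\qquad
 \Lambda_d=\{(h,y)\in\Lambda:\ d\mid u\cdot h\}.
\]
If $(h,y)\in\Lambda$, then $\sum_{j\in B}e(j\cdot\Phi h+y\,u\cdot j)$ has real part at least $|\Sigma|/2$. The integers $u\cdot j$ are distinct, so for each $h$ these $y$ form a set of measure at most $4/|\Sigma|$. There are $O(|\Sigma|)$ possible $h$. Since $0<|u\cdot h|\le R$ on $\Lambda$, this bound and the divisor bound give
\begin{equation}\label{eq:Lambda}
 |\Lambda|\lesssim1,\qquad \sum_d|\Lambda_d|\lesssim L.
\end{equation}

Fix $d$, write $\Tc=\Tc(k,Y,d)$, and assume that $\Tc$ is nonempty. Define
\[
 F(h,y)=\sum_{t\in\Tc}1_{K^*(t)}(h)\,1_{\{\|y-2t\,u\cdot h\|\le1/(LR)\}}.
\]
We have $\Phi h+yu=\Phi_th+(y-2t\,u\cdot h)u$. By \eqref{eq:basic}, $F$ is therefore supported in $\Lambda_d$. Moreover,
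\begin{equation}\label{eq:moments}
 \int F\ge\frac{k|\Tc|}{LR},\qquad \int F^2\le\frac2{LR}\sum_{t,t'\in\Tc}N(t,t'),
\end{equation}
where
\[
 N(t,t')=\bigl|\{h\in K^*(t):\ \|2(t-t')\,u\cdot h\|\le2/(LR)\}\bigr|.
\]

Put $\theta_t=2dt$. If $h$ is counted by $N(t,t')$, then $u\cdot h/d$ is a nonzero element of
\[
 P(t,t')=\{n\in\Z:\ |n|\le Y/d,\ \|n(\theta_t-\theta_{t'})\|\le2/(LR)\}.
\]
Let $n,n'\in P(t,t')$, and let $a,a'$ be the integers nearest to $n(\theta_t-\theta_{t'})$ and $n'(\theta_t-\theta_{t'})$. Then
\[
 |na'-n'a|\le\frac{4Y}{dLR}<1.
\]
The pairs $(n,a)$ are thus the integer points of a symmetric segment. Consequently $P(t,t')=q\cdot\{-I,\dots,I\}$ for some $q\ge1$ and $I=I(t,t')\ge0$. Lemma \ref{lem:uniform} gives
\begin{equation}\label{eq:pair}
 N(t,t')\lesssim L^{2r}+\frac{kd}{Y}\,I(t,t').
\end{equation}

It remains to sum $I(t,t')$, which is the number of positive elements of $P(t,t')$. The function $|R^{-1}\sum_{l=1}^Re(lz)|^2$ is $\gtrsim1$ for $\|z\|\le2/(LR)$. Its Fourier coefficients lie in $[0,1/R]$ and vanish for $|l|\ge R$. Hence
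\begin{align*}
 \sum_{t,t'\in\Tc}I(t,t')
 &\lesssim\frac1R\sum_{1\le n\le Y/d}\ \sum_{|l|<R}\Bigl|\sum_{t\in\Tc}e(ln\theta_t)\Bigr|^2\\
 &\lesssim\frac Y{dR}|\Tc|^2+\frac LR\sum_{1\le m\le RY/d}\Bigl|\sum_{t\in\Tc}e(m\theta_t)\Bigr|^2\\
 &\lesssim\frac Y{dR}|\Tc|^2+\frac{L^2Y}{d}|\Tc|.
\end{align*}
In the second line we separated $l=0$ and applied the divisor bound to $m=|l|n$. In the third we used \eqref{eq:separation} and the large sieve inequality \cite{MVa}, which states that $\sum_{1\le m\le M}|\sum_te(m\theta_t)|^2\le(M+\delta^{-1})|\Tc|$ when the $\theta_t$ are $\delta$-separated in $\T$.

Since $k\le R$, \eqref{eq:pair} now implies
\[
 \sum_{t,t'\in\Tc}N(t,t')\lesssim L^{2r}|\Tc|^2+L^2k|\Tc|.
\]
Insert this and \eqref{eq:moments} into the inequality $(\int F)^2\le|\Lambda_d|\int F^2$. The result is
\[
 k^2|\Tc|\lesssim R\,|\Lambda_d|\,\bigl(L^{2r+1}|\Tc|+L^3k\bigr).
\]
Because $|\Lambda_d|\lesssim1$ and $k^2\ge L^{2r+2}R$, the first term on the right can be absorbed into the left side. Thus $|\Tc|\lesssim L^3R|\Lambda_d|/k$. Summing over $d$ by means of \eqref{eq:Lambda} proves the proposition.
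\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For dyadic $k\le R$, let $E_k$ be the set of $x$ for which some $t\in[0,1]$ satisfies $|S(x,t)|\ge1$ and $k\le|K(t)|<2k$. If $k\ge L^{r+1}R^{1/2}$, then maximality and Lemma \ref{lem:cell} show that $E_k$ lies in the closed set
\[
 E_k'=\bigcup_{Y,d}\ \bigcup_{t\in\Tc(k,Y,d)}G_t.
\]
Proposition \ref{prop:times} gives $|E_k'|\lesssim L^4(\log R)Rk^{-2}$. For smaller $k$ we take $E_k'=\T$, which has measure $1\le L^{2r+2}Rk^{-2}$. By \eqref{eq:height},
\[
 \int_\T\sup_{0\le t\le1}|S(x,t)|^4\,dx\lesssim1+L^{4r(2r+1)}|\Sigma|^2\sum_kk^2|E_k'|\lesssim L^{C}R\,|\Sigma|^2,
\]
with $C$ depending only on $r$. Since $\epsilon$ was arbitrary, the theorem follows.
\end{proof}

\subsection{Sets of bounded doubling}

\begin{proof}[Proof of Theorem \ref{thm:coefficients}]
Suppose first that $\Sigma$ is a progression of rank $r$. For a measurable function $t(x)$, define
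\[
 Ub(x)=\sum_{\xi\in\Sigma}b_\xi e\bigl(x\xi+t(x)\xi^2\bigr).
\]
The kernel of $UU^*$ is bounded in absolute value by $H(x-x')$, where $H(x)=\sup_t|\sum_{\xi\in\Sigma}e(x\xi+t\xi^2)|$. Young's inequality and Theorem \ref{thm:main} give
\[
 \|U\|_{\ell^2\to L^8}^2=\|UU^*\|_{L^{8/7}\to L^8}\le\|H\|_{L^4}\lesssim R^{\frac14+\epsilon}|\Sigma|^{\frac12}.
\]
This bound is independent of $t(x)$, so it proves the theorem for progressions.

In general, we use the following form of the Freiman--Ruzsa theorem \cite{Ruz}, \cite[Chapter 5]{TV}. If $|\Sigma+\Sigma|\le A|\Sigma|$, then $2\Sigma-2\Sigma$ contains a progression $P$ (possibly a single point) of rank $O_A(1)$ and size $\asymp_A|\Sigma|$, and $\Sigma$ is covered by $O_A(1)$ translates of $P$. Since $P\subseteq[-4R,4R]$, each translate that meets $\Sigma$ lies in $[-9R,9R]$. Split $b$ among these translates and apply the preceding case to each.
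\end{proof}

Under the hypotheses of Corollary \ref{cor:size}, the theorem gives $c^{9/8}|\Sigma|\lesssim_{A,\epsilon}R^{1/8+\epsilon}|\Sigma|^{3/4}$. This proves the corollary.

\subsection{Extremal progressions of rank two}

\begin{proof}[Proof of Proposition \ref{prop:example}]
Put $M=100J$, $g_1=\lfloor u_2/M\rfloor$ and $g_2=-\lfloor u_1/M\rfloor$, and define
\[
 \xi(j)=(g_1+j_1)u_1+(g_2+j_2)u_2,\qquad 0\le j_1,j_2<J.
\]
These integers are distinct, since $u_1$ and $u_2$ are coprime and exceed $J$. They are $O(J^4)$, since $|g_1u_1+g_2u_2|\le\max(u_1,u_2)$. Let $\Sigma$ be the set they form.

Choose integers $v_1,v_2$ with $u_1v_1\equiv1\pmod{u_2}$ and $u_2v_2\equiv1\pmod{u_1}$. For integers $0\le a_1,a_2\le M$, let
\[
 t\equiv\frac{a_1v_1^2}{u_2}+\frac{a_2v_2^2}{u_1}\pmod1.
\]
At these times the two variables separate:
\[
 t\,\xi(j)^2\equiv\frac{a_1(g_1+j_1)^2}{u_2}+\frac{a_2(g_2+j_2)^2}{u_1}\pmod1.
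\]
Up to a term independent of $j$, the phase $x\xi(j)+t\xi(j)^2$ is therefore congruent to
\[
 j_1\Bigl(u_1x+\frac{2a_1g_1}{u_2}\Bigr)+j_2\Bigl(u_2x+\frac{2a_2g_2}{u_1}\Bigr)+\frac{a_1j_1^2}{u_2}+\frac{a_2j_2^2}{u_1}.
\]
Both $2g_1/u_2$ and $-2g_2/u_1$ lie in $[1/M,2/M]$. Given any $x$, we can thus choose $a_1$ and $a_2$ so that both brackets are within $1/M$ of integers. Each of the four terms is then within $1/100$ of an integer. The sum has absolute value at least $J^2\cos(2\pi/25)\ge J^2/2$.
\end{proof}

\section{Divergence on fractals}

\begin{proof}[Proof of Theorem \ref{thm:fractal}]
Set $R=2^{k+1}$ and $M_k(x)=\sup_t|e^{it\Delta}f_k(x)|$. Since $\|f_k\|_{L^2}\lesssim_fR^{-s}$, Theorem \ref{thm:main} gives
\[
 \|M_k\|_{L^4}^4\lesssim_fR^{1-4s+\epsilon}.
\]
Trigonometric polynomials of degree at most $R$ are reproduced by a de la Vall\'ee Poussin kernel, which is bounded by a constant times $\omega(y)=R(1+R\|y\|)^{-2}$. Hence $\sup_IM_k\lesssim\inf_I(M_k*\omega)$ for every arc $I$ of length $1/R$. Summing over a partition of $\T$ into such arcs, we get
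\[
 \sum_I\sup_IM_k^4\lesssim R\,\|M_k*\omega\|_{L^4}^4\lesssim_fR^{2-4s+\epsilon}.
\]
The set $D_k=\{M_k>k^{-2}\}$ is therefore covered by $O_f(k^82^{k(2-4s+\epsilon)})$ arcs of length $2^{-k-1}$. As $\epsilon$ is arbitrary, $\limsup_kD_k$ has Hausdorff dimension at most $2-4s$.

Outside this set $\sum_kM_k(x)$ is finite. The series $\sum_ke^{it\Delta}f_k(x)$ then converges uniformly in $t$, and its sum is continuous in $t$.
\end{proof}

\section{The case of general data}

We end by describing what is missing for the full conjecture. Given $b$ supported in $[-R,R]$ with $\|b\|_{\ell^2}=1$, put
\[
 \mathcal A(n,y)=\sum_\xi b_{\xi+n}\overline{b_\xi}\,e(\xi y).
\]
Then
\[
 \sum_n\int_\T|\mathcal A(n,y)|^2\,dy=1,\qquad
 \Bigl|\sum_\xi b_\xi e(x\xi+t\xi^2)\Bigr|^2=\sum_n\mathcal A(n,2tn)\,e(xn+tn^2).
\]
The first identity is the general form of the bound $|\Lambda|\lesssim1$ in \eqref{eq:Lambda}. The second shows that a peak at time $t$ forces $\mathcal A$ to be large on average along the line $y=2tn$.

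For quadratic data, the relevant values of $n$ are the image of the lattice points in a convex body, all carrying equal weight. We could therefore afford to discard the special sets in Lemma \ref{lem:uniform}. For general data we know neither that the large values have this structure, nor that they avoid the discarded sets. Our results restrict the form of a possible counterexample, but they do not determine the critical regularity on $H^s(\T)$.

\end{document}
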